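\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\rk}{r}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Kantor's Conjecture and sticky matroids down to polynomially small density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite locally projective matroid of rank $4$ and order $n$ with at least $Cn^{14/5}$ points embeds in $\PG(3,n)$. This proves Kantor's Conjecture and the Sticky Matroid Conjecture, in every rank, down to a density of order $n^{-1/5}$. We also disprove the characterization of sticky matroids conjectured by Hochst\"attler and Wilhelmi.
\end{abstract}

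\maketitle

\section{Introduction}

This paper is about two old conjectures on the recognition of projective spaces. Kantor \cite{Kantor} conjectured that a finite matroid in which any two hyperplanes form a modular pair is a restriction of a modular matroid. Poljak and Turz\'ik \cite{PT} called a matroid sticky if any two of its extensions have an amalgam, and conjectured that only modular matroids are sticky. Building on work of Bachem and Kern \cite{BK} and Bonin \cite{Bonin}, Hochst\"attler and Wilhelmi \cite{HW} showed that the two conjectures are equivalent, and that rank $4$ decides both. Both are false for infinite matroids, so a proof has to use finiteness.

In rank $4$ the essential case is that of a locally projective matroid, in which the contraction of each point is a projective plane of some order $n$. The embedding problem for these geometries has a history of its own, see Doyen and Hubaut \cite{DH}. Such a matroid has between $n^2$ and roughly $n^3$ points. Kahn \cite{Kahn} proved that it embeds in a projective space if it satisfies the bundle condition. The counting criteria known to us apply only to nearly complete geometries. Frank \cite{Frank} requires that few coplanar lines are disjoint, and Metsch \cite{Metsch} requires $n^3$ points.

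We show that $Cn^{14/5}$ points suffice. Nothing is assumed about $n$ or about the projective planes that occur, and almost all pairs of coplanar lines may be disjoint. Both conjectures follow, in every rank, for matroids with a proportion of order $n^{-1/5}$ of the largest possible number of points. We do not settle them for sparser matroids. A proof of the full conjectures is announced in a preprint of Shin \cite{Shin}, which we have not verified and do not use. That claim would give Theorem~\ref{thm:conj} below. It would give neither Theorem~\ref{thm:main}, where planes may be disjoint, nor Theorem~\ref{thm:ote}.

Our second result concerns the conjecture that closes \cite{HW}, which proposes a description of all sticky matroids, finite or not. It is true up to rank $4$ by the main theorem of that paper. We show that it fails in rank $5$.

Undefined matroid terms are as in \cite{Oxley}. Results of \cite{HW} are quoted with the numbers of the arXiv version.

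\section{Our results}

All matroids have finite rank. A matroid is \emph{modular} if $\rk(A)+\rk(B)=\rk(A\cup B)+\rk(A\cap B)$ for all flats $A,B$, and \emph{hypermodular} if this holds for all hyperplanes. An \emph{amalgam} of two extensions $N_1,N_2$ of $M$ with $E(N_1)\cap E(N_2)=E(M)$ is a matroid on $E(N_1)\cup E(N_2)$ that has both as restrictions. If one always exists, $M$ is \emph{sticky}.

\begin{conjecture}[Kantor \cite{Kantor}]
A finite hypermodular matroid is a restriction of a modular matroid.
\end{conjecture}

\begin{conjecture}[Sticky Matroid Conjecture \cite{PT}]
A finite sticky matroid is modular.
\end{conjecture}

We call a finite simple matroid $M$ of rank $4$ \emph{locally projective of order $n$} if $M/p$ simplifies to a projective plane of order $n$ for every point $p$. Not all of these embed in a projective space: the Witt design $S(3,6,22)$ is an exception of order $4$. Our main result is the following.

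\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. If $M$ is locally projective of order $n$ and has at least $Cn^{14/5}$ points, then $n$ is a prime power and $M$ is a restriction of $\PG(3,n)$.
\end{theorem}

The proof has three steps. In Section~\ref{sec:bundle} we show by counting that the bundle condition holds for almost all quadruples of lines. In Section~\ref{sec:field} we extract a finite field from this, and coordinates that are almost always right. In Section~\ref{sec:exact} we show that the remaining errors cannot occur.

A simple matroid of rank $r$ without a $U_{2,n+2}$-minor has at most $(n^r-1)/(n-1)$ points \cite{Kung}. Compared with this bound, the next theorem asks for a density of order $n^{-1/5}$.

\begin{theorem}\label{thm:conj}
There is a constant $C'$ with the following property. Let $n\ge2$, and let $M$ be a finite simple matroid of rank $r\ge4$ with no $U_{2,n+2}$-minor and with at least $C'n^{r-6/5}$ points.
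\begin{enumerate}
\item If $M$ is hypermodular, then it is a restriction of a modular matroid.
\item If $M$ is sticky, then it is modular.
\end{enumerate}
\end{theorem}

Single-element extensions correspond to modular cuts. A cut is \emph{principal} if it consists of all flats containing a given flat. Following \cite{HW}, a matroid is \emph{OTE} if every nonempty modular cut is principal. Sticky matroids are OTE, OTE matroids are hypermodular, and OTE matroids of rank at most $4$ are sticky \cite[Theorems 5 and 9, Section 4]{HW}.

\begin{conjecture}[{\cite[Conjecture 4]{HW}}]\label{conj:hw}
The sticky matroids are exactly the OTE matroids.
\end{conjecture}

\begin{theorem}\label{thm:ote}
There is a countable OTE matroid of rank $5$ that is not sticky.
\end{theorem}

This is proved in Section~\ref{sec:ote}, which is independent of the other sections.

\section{Typical Lines and Planes}\label{sec:typical}

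Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of counterexamples $M$, of order $n$ and with a ground set $E$ of size $v$, along which $v/n^{14/5}\to\infty$. We shall show that all late members of the sequence do embed.

We write $ab$, $abc$ and $l\vee a$ for spanned lines and planes. Each line lies in $n+1$ planes, each point of a plane lies on $n+1$ lines of that plane, and two planes with a common point have a common line. Projection from an outside point identifies a plane $\pi$ with a subset of a projective plane $\bar\pi$ of order $n$. Hence lines have at most $n+1$ points, $v\le n^3+n^2+n+1$, and $n\to\infty$. Put
\[k=v/n^2,\qquad \delta=v/n^3,\qquad\text{so that}\qquad \delta\le1+o(1),\qquad \delta^5n\to\infty .\]

All limits are taken along the sequence. We write $a\sim b$ for $a=(1+o(1))b$ and $a\lesssim b$ for $a\le(1+o(1))b$. \emph{Almost all} means all but a proportion $o(1)$, and \emph{almost surely} means with probability $1-o(1)$. Two standard principles are used without comment. First, an estimate that holds for every choice of objects along the sequence holds uniformly. Second, if a property holds for almost all pairs $(a,b)$, then after discarding a proportion $o(1)$ of the $a$ it holds, for each remaining $a$, for almost all $b$.

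\begin{lemma}\label{lem:var}
Let $f$ be a real function on the points of a projective plane of order $n$. Let $f(L)$ be its sum over a line $L$, and let $m$ be the mean of these sums. Then, for every constant $\gamma$,
\[\sum_L(f(L)-m)^2\le n\sum_p(f(p)-\gamma)^2 .\]
In particular, if a set $S$ has $s$ points and $s/n\to\infty$, then almost all pairs from $S$ span a line with $\sim s/n$ points of $S$.
\end{lemma}

\begin{proof}
Every function $g$ satisfies $\sum_Lg(L)^2=(\sum_pg(p))^2+n\sum_pg(p)^2$. Apply this to $f$ minus its mean. It follows, for $0<\varepsilon<1$ and $m>0$, that
\begin{equation}\label{eq:tail}
\sum_{|f(L)-m|\ge\varepsilon m}f(L)^2\le4\varepsilon^{-2}n\sum_pf(p)^2 .
\end{equation}
For the indicator function of $S$ the right side is $o(s^2)$ if $\varepsilon\to0$ slowly.
\end{proof}

Let $\varepsilon\to0$ sufficiently slowly. A line is \emph{typical} if it has $(1\pm\varepsilon)k$ points, and a plane is \emph{typical} if it has $(1\pm\varepsilon)nk$ points. Let $X$ be the set of typical planes.

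\begin{lemma}\label{lem:typ}
\begin{enumerate}
\item Almost all pairs of points span a typical line, and almost all triples span a typical plane. There are $\sim n^4$ typical lines, and $|X|\sim n^3$.
\item Almost all typical lines lie in only $o(\delta k)$ planes that are not typical.
\item Almost all pairs from $X$ meet in a typical line.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point $p$ and apply Lemma~\ref{lem:var} in $M/p$ to $f(l)=|l|-1$. Here $m\sim nk$ and $\sum f^2\le nv$. So $p$ lies on $O(n^2/(\varepsilon^2k))$ atypical planes, and by \eqref{eq:tail} these contain $O(n^2v/\varepsilon^2)=o(v^2)$ pairs of points. Thus almost all triples span a typical plane. Almost no triples of a typical plane are collinear, so the statement on pairs follows from Lemma~\ref{lem:var}, applied in these planes. Counting pairs and triples completes (i).

There are $O(n^5/\varepsilon^2)$ point--line--plane flags with an atypical plane. So an average typical line lies in $O(1/(\varepsilon^2\delta))$ atypical planes. This is $o(\delta k)$, because $\delta^2k\to\infty$, and (ii) follows. In particular almost all typical lines lie in $\sim n$ members of $X$, which accounts for $\sim n^6$ pairs and proves (iii).
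\end{proof}

\section{The Bundle Condition Almost Everywhere}\label{sec:bundle}

The aim of this section is the following form of the bundle condition. It would be trivial if the three planes $x,y,z$ had a common point, but that happens only with probability about $\delta$.

\begin{prop}\label{prop:bundle}
For almost all $(x,y,z,p)\in X^3\times E$, the planes $p\vee(x\cap y)$, $p\vee(x\cap z)$ and $p\vee(y\cap z)$ are distinct and have a common line.
\end{prop}

A \emph{base} $(l_1,l_2,a_1,a_2)$ consists of two typical lines spanning a typical plane and of points $a_1\in l_1\setminus l_2$, $a_2\in l_2\setminus l_1$. A \emph{frame} consists of typical lines $l_1,l_2,l_3$ that pairwise span three distinct typical planes, and of points $a_i\in l_i$, each outside the plane of the other two lines. By Lemma~\ref{lem:typ}, almost every triple from $X$ belongs to $\sim k^3$ frames, so there are $\sim n^9k^3$ frames.

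A typical plane contains $\lesssim n^2$ typical lines, so there are $\lesssim n^7k^2$ bases. A frame is determined by $(l_1,l_2,a_1,a_2)$ and $a_3$, and $n^7k^2v=n^9k^3$. Hence there are $\sim n^7k^2$ bases, and almost every pair of a base and a point $a_3$ gives a frame. Also, a property of almost all bases holds for all three bases of almost every frame.

To a base with $\lambda=a_1a_2$ we attach a bipartite graph between $l_1-a_1$ and $l_2-a_2$. Distinct points $b_1,b_2$ are adjacent if the line $b_1b_2$ meets $\lambda$. Let $A_{12}$ be its $0$--$1$ matrix. Put $\delta_\lambda=|\lambda|/n$ and $D_{12}=A_{12}-\delta_\lambda J$, where $J$ is the all-one matrix. We write $\|\cdot\|_t$ for the $\ell^t$-norm of the singular values of a matrix.

\begin{lemma}\label{lem:quasi}
Almost all bases satisfy $\delta_\lambda\sim\delta$ and $\|D_{12}\|_4^4=o(\delta^5k^4)$.
\end{lemma}

\begin{proof}
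Only $o(v^2n^3)=o(n^7k^2)$ bases have an atypical $\lambda$. Fix a typical plane $\pi$ and a typical line $\lambda$ in it. Put $\kappa=|\lambda|\sim\delta n$ and $Q=\pi\setminus\lambda$, so that $|Q|\sim\delta n^2$. Let $\mathcal L$ be the set of the other lines of $\pi$ that meet $\lambda$, regarded as subsets of $Q$. Write
\[\sum_{l\in\mathcal L}1_l1_l^T=A+\kappa I,\qquad D=A-\delta_\lambda J .\]
The matrices $D_{12}$ belonging to $(\pi,\lambda)$ are blocks $D_{l,l'}$ of $D$ with $l,l'\in\mathcal L$.

In the affine plane obtained from $\bar\pi$ by deleting the line spanned by $\lambda$, the set $\mathcal L$ consists of $\kappa$ parallel classes. There $\sum1_l1_l^T-\delta_\lambda J$ is $n$ times an orthogonal projection. Restricting to $Q$ gives $\|D\|_\infty\le n+1$ and
\begin{equation}\label{eq:mix}
\sum_{l\in\mathcal L}f(l)^2\le\delta_\lambda f(Q)^2+n\sum_{y\in Q}f(y)^2\qquad\text{for all } f\colon Q\to\mathbb R .
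\end{equation}
Let $F$ be the entrywise square of $D$, and put $B=D+3\delta_\lambda J$. Entrywise, $0\le A\le B$ and $0\le F\le B$. We obtain successively
\begin{gather*}
\|B\|_\infty=O(\delta^2n^2),\qquad \|D\|_2^2\le1^TB1=O(\delta^3n^4),\qquad \|B\|_2^2=O(\delta^3n^4),\\
\|B\|_3^3=O\bigl(n\|D\|_2^2+\delta^3|Q|^3\bigr)=O(\delta^6n^6).
\end{gather*}
Applying \eqref{eq:mix} to $f(y)=D(b,y)D(b',y)$ yields
\begin{align*}
\sum_{l,l'\in\mathcal L}\|D_{l,l'}\|_4^4
&\le\sum_{b,b'\in Q}(A+\kappa I)(b,b')\Bigl(\delta_\lambda D^2(b,b')^2+nF^2(b,b')\Bigr)\\
&\le\delta_\lambda\|D\|_\infty^2\|D\|_2^2+n\|B\|_3^3+\kappa\delta_\lambda\|B\|_\infty^2|Q|+\kappa n\|B\|_2^2\\
&=O(\delta^4n^6+\delta^6n^7+\delta^7n^7+\delta^4n^6)=O(\delta^6n^7).
\end{align*}
For the third term we used $D^2(b,b)\le(B1)(b)$. There are $O(n^5)$ pairs $(\pi,\lambda)$ and $\sim\delta^2n^9$ bases. So the mean of $\|D_{12}\|_4^4$ over the bases with typical $\lambda$ is $O(\delta^4n^3)$. This is $o(\delta^5k^4)$, since $\delta^5n\to\infty$.
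\end{proof}

\begin{lemma}\label{lem:tri}
In almost every frame the graph $A_{12}$ has $\sim\delta k^2$ edges, and for almost all edges $b_1b_2$ the points $b_1,b_2$ have $\sim\delta^2k$ common neighbours on $l_3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quasi} we may assume $\|D_{ij}\|_\infty\le\|D_{ij}\|_4=o(\delta^{5/4}k)$ for all $i\ne j$. So each of the three graphs has $\sim\delta k^2$ edges, almost all its degrees are $\sim\delta k$, and any $o(k)$ vertices meet $o(\delta k^2)$ edges. If $b_1$ and $b_2$ each have $\sim\delta k$ neighbours on $l_3$, then they have $(1+o(1))\delta^2k+(D_{13}D_{32})(b_1,b_2)$ common ones. Since
\[\|D_{13}D_{32}\|_2^2\le\|D_{13}\|_4^2\|D_{32}\|_4^2=o(\delta^5k^4),\]
the last summand is $o(\delta^2k)$ for all but $o(\delta k^2)$ pairs $(b_1,b_2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bundle}]
Take a base $(l_1,l_2,a_1,a_2)$ spanning a plane $\pi$. For $a\notin\pi$ put $l(a)=(l_1\vee a)\cap(l_2\vee a)$. These lines partition $E\setminus\pi$. It suffices to show, for almost every base, that $l(a)$ and $l(a')$ are coplanar for almost all $a,a'$. Indeed, for almost every frame and point $p$, the line $l(p)$ then lies in $p\vee l_i$ for $i=1,2,3$.

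Take an edge $b_1b_2$ of $A_{12}$ with $b_1\notin l_2$ and $b_2\notin l_1$, and let $c_0$ be the common point of $a_1a_2$ and $b_1b_2$. Call a pair $(a,b)$ of distinct points outside $\pi$ a \emph{lift} if $b\in l(a)$ and, for $i=1,2$, the lines $a_ia$ and $b_ib$ meet in a point $c_i$. By Lemmas~\ref{lem:tri} and~\ref{lem:typ}, for almost every base we can choose the edge so that almost all points $a$ have the following properties. There are $\sim\delta^2k$ lifts $(a,b)$, and $l(a)$ is typical and lies in $o(\delta k)$ atypical planes. Let $U$ be the set of lifts with such an $a$. Then $|U|\sim v\delta^2k=k^4$.

Say that $(a,b),(a',b')\in U$ are \emph{linked} if $l(a)\ne l(a')$ and the lines $aa'$, $bb'$ are distinct and meet. In this case $l(a)$ and $l(a')$ are coplanar. We estimate the number $\Lambda$ of ordered linked pairs from both sides.

\emph{Lower bound.} For a lift, the distinct planes $\alpha=a_1a_2a$ and $\beta=b_1b_2b$ meet in a line $m$ through $c_0,c_1,c_2$. The lines $a_1a$, $a_2a$, $m$ of $\alpha$ are distinct, because they meet $\pi$ in different points. For a point $c$ outside $\pi\cup\alpha\cup\beta\cup(l_1\vee a)$, the \emph{view} of the lift from $c$ is the triple of distinct planes
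\[(ca_1a,\ ca_2a,\ c\vee m).\]
They contain the fixed lines $ca_1$, $ca_2$, $cc_0$, so there are at most $(n+1)^3$ views from $c$. Their pairwise intersections are the lines $ca$, $cc_1$, $cc_2$. Thus the view determines the distinct planes $cc_ib_i=cb_ib$, and with them the line $cb$.

Suppose two different lifts $(a,b)$, $(a',b')$ have the same view from $c$. Then $ca=ca'$ and $cb=cb'$. As $c\notin l(a)$, they are linked, and $c$ is the common point of $aa'$ and $bb'$. Each lift has a view from almost every $c$, and $|U|/n^3\to\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\Lambda\ge(1-o(1))\,v|U|^2/(n+1)^3-v|U|=(1-o(1))\,\delta|U|^2 .
\end{equation}

\emph{Upper bound.} For a plane $x$ let $U_x$ be the set of lifts in $U$ with $l(a)\subseteq x$. Always $|U_x|=O(n^2\delta^2k)=O(k^3)$. So the atypical planes contain only $|U|\cdot o(\delta k)\cdot O(k^3)=o(\delta|U|^2)$ linked pairs.

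Let $x$ be typical. For lines $L,L'$ of $\bar x$ put $w(L,L')=|U_x\cap(L\times L')|$. Then $\sum w=(n+1)^2|U_x|$. A point is the first entry of at most $n$ lifts, and likewise the second, so
\[\sum w^2=\sum_{(a,b),(a',b')\in U_x}(1+n[a=a'])(1+n[b=b'])\le|U_x|^2+3n^2|U_x| .\]
Hence $w$ has mean $\bar w\sim|U_x|/n^2$, and $\sum(w-\bar w)^2\le3n^2|U_x|$. The number of linked pairs in $U_x$ is at most the sum of $w(L,L')^2$ over the pairs of distinct lines that meet in a point of $x$. There are $|x|n(n+1)\sim\delta n^4$ such pairs. By the triangle inequality this sum is at most
\[\Bigl((1+o(1))\sqrt\delta\,|U_x|+2n\sqrt{|U_x|}\Bigr)^2 .\]
We add over $x$ and note that $\sum_xn^2|U_x|=O(n^3|U|)=o(\delta|U|^2)$, again because $\delta^5n\to\infty$. This gives
\[\Lambda\le(1+o(1))\,\delta\sum_x|U_x|^2+o(\delta|U|^2).\]

Comparison with \eqref{eq:lower} shows that $\sum_x|U_x|^2\gtrsim|U|^2$. Pairs of lifts on the same line contribute only $O(n|U|\delta^2k^2)=o(|U|^2)$ to this sum. Any other pair is counted once if its lines are coplanar, and not at all otherwise. So almost all pairs from $U$ have coplanar lines. Since almost all points $a$ carry asymptotically the same number of lifts, the proof is complete.
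\end{proof}

\section{Dilatations and Coordinates}\label{sec:field}

\begin{prop}\label{prop:field}
There are a prime power $q\sim n$, a set $X_0$ containing almost all of $X$, and an injection $\psi$ from $X_0$ to the planes of $P=\PG(3,q)$ with the following property. For almost all triples from $X$ through a common typical line, the three images pass through a common line.
\end{prop}

We treat $X$ as an approximate affine space and coordinatize it through its dilatations, as Artin \cite{Artin} does for affine planes. Fix a point $p$ for which the conclusion of Proposition~\ref{prop:bundle} holds for almost all triples. Delete from $X$ the $O(n^2)$ planes through $p$.

The planes through $p$ will be called \emph{directions}. They are the points of the projective plane dual to $M/p$. If $y,z\in X$ meet in a line, put $d(y,z)=p\vee(y\cap z)$. The equation $d(y,w)=h$ forces $w$ to contain the line $y\cap h$. This has two consequences.
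\begin{itemize}
\item[(D1)] For given $y$ and $h$, at most $n$ planes $w$ satisfy $d(y,w)=h$.
\item[(D2)] For given $y\ne z$, at most $n$ planes $w$ satisfy $d(y,w)=d(z,w)$. If these two directions are defined and distinct, then they determine $w$.
\end{itemize}
A triple from $X$ is \emph{proper} if its three directions are defined, distinct and collinear. Almost all triples are proper. So we can choose a set $X_0$ containing almost all of $X$, and a symmetric set of \emph{good} pairs from $X_0$, such that:
\begin{itemize}
\item for each $y\in X_0$, almost all triples $(y,z,w)$ are proper and almost all pairs $(y,z)$ are good;
\item for each good pair $(y,z)$, almost all triples $(y,z,w)$ are proper.
\end{itemize}

A permutation $\sigma$ of $X$ is a \emph{dilatation} if $d(\sigma w,\sigma u)=d(w,u)$ for almost all $(w,u)$. It \emph{sends} $y$ to $y'$ if $d(y',\sigma w)=d(y,w)$ for almost all $w$. Both notions are compatible with products and inverses, and a dilatation sends almost every $y$ to $\sigma y$. By (D2), a permutation sends $y$ to at most one $y'$. Also by (D2), two permutations that both send $y$ to $y'$ and $z$ to $z'$, where $y\ne z$, agree almost everywhere.

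\begin{lemma}\label{lem:dil}
\begin{enumerate}
\item If $(y,z)$ and $(y',z')$ are good pairs with the same direction, then some dilatation $s(y,z;y',z')$ sends $y$ to $y'$ and $z$ to $z'$.
\item If a dilatation $\sigma$ sends $y\in X_0$ to $y'\in X_0$, then for almost all $z$ it agrees almost everywhere with $s(y,z;y',\sigma z)$.
\item If two dilatations agree on a proportion of $X$ that is bounded away from zero, then they agree almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $n^3-n$ ordered pairs of directions that complete $d(y,z)$ to three distinct collinear directions. By (D2), the map $w\mapsto(d(y,w),d(z,w))$ is a bijection between almost all of $X$ and almost all of these pairs. The same holds for $(y',z')$. Composing one map with the inverse of the other and extending arbitrarily gives a permutation $s$ that sends $y$ to $y'$ and $z$ to $z'$.

For almost all $(w,u)$ the triples $(y,w,u)$, $(z,w,u)$, $(y',sw,su)$ and $(z',sw,su)$ are proper. Then $d(w,u)$ and $d(sw,su)$ both lie on the line through $d(y,w),d(y,u)$ and on the line through $d(z,w),d(z,u)$. If these lines coincide, then $d(y,u)$ and $d(z,u)$ lie on the line through $d(y,w),d(z,w)$, which leaves $O(n^2)$ choices for $u$. So $d(w,u)=d(sw,su)$ almost always, and (i) follows.

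In (ii), for almost all $z$ the pairs $(y,z)$ and $(y',\sigma z)$ are good and have the same direction, and $\sigma$ sends $z$ to $\sigma z$. In (iii), we find two planes in the set of agreement that both dilatations send to their actual images. In either case the remark before the lemma applies.
\end{proof}

Fix one permutation $s(y,z;y',z')$ for each quadruple as in (i), and identify two of them if they agree on more than half of $X$. By (ii) and (iii), for large $n$ the classes form a finite group $G$ under composition. A quadruple is a \emph{name} of its class. Write $g(y)=y'$ if $g$ has a name $(y,z;y',z')$. For $y,y'\in X_0$ this says, by (i) and (ii), precisely that the members of $g$ send $y$ to $y'$. So this partial action on $X_0$ respects products and inverses exactly.

\begin{lemma}\label{lem:frob}
We have $G=T\rtimes H$, where $T$ is abelian, $|T|\sim n^3$, $|H|\sim n$, and $H$ acts freely on $T\setminus\{0\}$. The set $X_0$ can be identified with a subset of $T$ so that $G$ acts by the maps $y\mapsto hy+t$.
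\end{lemma}

\begin{proof}
Every element of $G$ has $\gtrsim n^6$ names by Lemma~\ref{lem:dil}(ii), and there are $\lesssim n^{10}$ names by (D1). So $|G|\lesssim n^4$.

Fix $y_0\in X_0$ and let $H=\{g: g(y_0)=y_0\}$. Some direction belongs to $\gtrsim n$ good pairs $(y_0,z)$. The corresponding names $(y_0,z;y_0,z')$, with $z$ fixed, show that $|H|\gtrsim n$. By (D1), the good pairs at any $y\in X_0$ use almost all directions. So $\{g:g(y_0)=y\}$ is nonempty, and is a coset of $H$. This embeds $X_0$ in $G/H$, and the partial action is the restriction of the action on cosets. It follows that $|G/H|\sim n^3$ and $|H|\sim n$.

Suppose that $g$ fixes two cosets. Almost every element of $G$ moves both into $X_0$. Hence a conjugate of $g$ fixes two members of $X_0$, and $g=1$. By Frobenius' theorem \cite{Gorenstein}, the identity and the fixed-point-free elements form a regular normal subgroup $T$, on whose nontrivial elements $H$ acts freely. We identify $G/H$ with $T$.

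If $|H|$ is even, then $T$ has a fixed-point-free automorphism of order two, and so is abelian. Let $|H|$ be odd. For a good pair $(y,z)$, the element named $(y,z;z,y)$ is an involution. It has no fixed point, so it is the element of $T$ that takes $y$ to $z$. Thus almost all elements of $T$ are involutions. If $t$ is one of them, then $u$ and $tu$ are involutions for almost all $u\in T$. So $t$ commutes with almost all $u$ and is central. Hence $T$ is abelian.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Regard $H$ as a subset of the endomorphism ring of $T$. Differences of distinct elements of $H$ are invertible.

There are $\sim n^7$ triples $(y,z,u)$ from $X$ through a common typical line, and in almost all of them every pair is good. The elements named $(y,z;y,u)$ and $(z,y;z,u)$ then give $h,h'\in H$ with
\begin{equation}\label{eq:line}
u-y=h(z-y),\qquad u-z=h'(y-z).
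\end{equation}
So $t=z-y$ lies in the kernel of $1-h-h'$. The triple is determined by $(y,t,h)$, so almost all pairs $(t,h)$ occur.

Hence, for almost every $h$, the $\sim n$ subgroups $\ker(1-h-h')$ with $h'\in H$ cover almost all of $T$. They pairwise intersect trivially. The largest has $\gtrsim n^2$ elements, so each of the others has $\lesssim n$, and together the others cover $O(n^2)$ elements. The largest is therefore all of $T$. We conclude that $1-h\in H$ for almost all $h\in H$. Since $h-h_0=h(1-h^{-1}h_0)$, for each $h_0\in H$ we get $h-h_0\in H$ for almost all $h$.

Let $f=h_0+h_1\ne0$ with $h_0,h_1\in H$. Applying the last statement twice shows that $f$ is a difference of two elements of $H$ in $\sim|H|$ ways. In particular $f$ is invertible. Every element of $H\cup Hf$ has $\sim|H|$ such representations, and there are only $|H|^2$ differences. So $H$ and $Hf$ intersect, and $f\in H$.

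Thus $H\cup\{0\}$ is a finite division ring, and by Wedderburn's theorem a field of order $q\sim n$. Over this field $T$ has dimension $3$, and by \eqref{eq:line} the points $y,z,u$ are collinear. Embed $T$ in $\PG(3,q)$ and apply a duality to obtain $\psi$.
\end{proof}

\begin{corollary}\label{cor:points}
There are a set $S_0$ containing almost all points of $M$ and an injection $\varphi$ from $S_0$ to the points of $P$, such that each $a\in S_0$ lies on $\sim n^2$ planes $x\in X_0$ with $\varphi(a)\in\psi(x)$.
\end{corollary}

\begin{proof}
For almost every typical line $l$ there is a line $\psi(l)$ of $P$ that lies in $\psi(x)$ for $\sim n$ planes $x\supseteq l$. As $q\sim n$, different lines $l$ give different lines $\psi(l)$.

For random points $a,b,c,d$, the lines $\psi(ab)$, $\psi(ac)$, $\psi(ad)$ almost surely span, in pairs, the distinct planes $\psi(abc)$, $\psi(abd)$, $\psi(acd)$. So they are concurrent. For almost every $a$ we can fix $b,c$ so that this holds for almost all $d$. Let $\varphi(a)$ be the common point. Then $\varphi(a)\in\psi(ade)$ for almost all $(a,d,e)$, which gives $S_0$.

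If $\varphi(a)=\varphi(b)$, then almost all planes of $P$ through this point are images of planes containing both $a$ and $b$. Two points lie on only $n+1$ planes, so $a=b$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:conj}}\label{sec:exact}

Call the planes in Corollary~\ref{cor:points} \emph{correct at $a$}. A line through $a\in S_0$ is \emph{sound at $a$} if at least three quarters of the planes through it are correct at $a$. If a line is sound at three points, then their images are collinear, because two planes are correct at all three.

Any $t\le n/4$ lines that are unsound at $a$ lie in at least $tn/4-t^2/2\ge tn/8$ incorrect planes. There are $o(n^2)$ incorrect planes through $a$. So only $o(n)$ lines are unsound at $a$.

A pair $(a,b)$ is \emph{sound} if $ab$ is sound at $a$ and at $b$. Almost all pairs are sound. Choose a set $S\subseteq S_0$ containing almost all points, such that each $a\in S$ forms a sound pair with almost every point. A plane is \emph{rich} if it contains at least $n^{7/4}$ points of $S$.

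\begin{lemma}\label{lem:rich}
For every rich plane $\pi$ there is a unique plane $\pi^*$ of $P$ that contains the images of almost all points of $\pi\cap S$.
\end{lemma}

\begin{proof}
Let $s=|\pi\cap S|$. By Lemma~\ref{lem:var}, almost all pairs from $\pi\cap S$ span a line with $\sim s/n$ points of $S$. Each point is on $o(n)$ unsound lines, so almost all these pairs are sound. Choose a set $R$ containing almost all of $\pi\cap S$, each point of which forms a sound pair with almost all of $\pi\cap S$. For a line $l$, let $l^\circ$ be the set of points of $l\cap R$ at which $l$ is sound. The set $\varphi(l^\circ)$ is collinear.

Since $(n+1)n^{2/3}=o(s)$, almost all pairs $(a,b)$ from $R$ satisfy $a,b\in(ab)^\circ$ and $|(ab)^\circ|\ge n^{2/3}$. Fix $a$ so that the set $R'$ of such $b$ is almost all of $R$. By the same count, some line $l$ missing $a$ has $|l^\circ\cap R'|\ge n^{2/3}$. Let $Y$ be the union of the sets $(ab)^\circ$ for $b\in l^\circ\cap R'$. Then $|Y|\gtrsim n^{4/3}$, and $\varphi(Y)$ lies in a plane $\pi^*$.

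Almost every $d\in\pi\cap S$ forms sound pairs with half of $Y$, hence with two points of $Y$ on the same line through $d$. So $\varphi(d)\in\pi^*$. The plane is unique because $\varphi$ is injective.
\end{proof}

The planes through a line that are not rich contain $o(v)$ points of $S$. So for \emph{every} line $L$:
\begin{equation}\label{eq:pencil}
\text{for almost all $d\in S$, the plane $L\vee d$ is rich and $\varphi(d)\in(L\vee d)^*$.}
\end{equation}

\begin{lemma}\label{lem:extend}
The map $\varphi|_S$ extends to a map $\varphi$ on $E$ that takes every line into a line and every rich plane $\pi$ into $\pi^*$.
\end{lemma}

\begin{proof}
Given $a\in E$, choose $d$ uniformly from $S-a$, and then $d'$ uniformly from $(ad\cap S)-a$. Then $d'$ is also uniform on $S-a$. Since $a$ lies on $o(v)$ lines, $d'\ne d$ almost surely. Call a point of $P$ a \emph{centre} of $a$ if it almost surely lies on the line $\varphi(d)\varphi(d')$. By the choice of $S$, each $a\in S$ has the centre $\varphi(a)$.

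If $a\in L$, then $L\vee d=L\vee d'$. So by \eqref{eq:pencil} a centre of $a$ lies in $(L\vee d)^*$ for almost all $d$. These planes are not all equal, since a plane of $P$ contains only $o(v)$ points. Hence centres of three collinear points are collinear. A point of a rich plane $\pi$ is collinear with two other points of $\pi\cap S$ that are mapped into $\pi^*$. So its centre, if it has one, lies in $\pi^*$. In particular $\varphi(\pi\cap S)\subseteq\pi^*$.

It remains to find a centre for an arbitrary $a$. Choose three pairs $(d,d')$, $(e,e')$, $(f,f')$ independently as above. Almost surely $ade$, $adf$ and $aef$ are rich, so the lines $\varphi(d)\varphi(d')$, $\varphi(e)\varphi(e')$, $\varphi(f)\varphi(f')$ are pairwise coplanar. Almost surely they are distinct and $\varphi(f)\notin(ade)^*$. So they are concurrent, and a suitable fixed choice of the first two pairs gives a centre.
\end{proof}

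\begin{lemma}\label{lem:lines}
The extended map $\varphi$ is injective, it takes distinct lines into distinct lines, and $q=n$.
\end{lemma}

\begin{proof}
Suppose that distinct rich planes satisfy $\pi^*=\tau^*$. Take $d\in(\pi\cap S)\setminus\tau$ and $e\in(\tau\cap S)\setminus\pi$. For fixed $d$ the lines $de$ are all different, and likewise for fixed $e$. So almost all pairs $(d,e)$ are sound, and some $d$ is in $\gtrsim n^{7/4}$ of them. Each of these lines $de$ lies in at least $(n+1)/2$ planes whose $\psi$-images contain the line $\varphi(d)\varphi(e)$. As $q\sim n$, no three of them give the same line of $P$. But $\pi^*$ has only $q+1$ lines through $\varphi(d)$, a contradiction.

If $\varphi$ is not constant on a line $L$, let $L^*$ be the line containing $\varphi(L)$. If $L_1\ne L_2$ and $L_1^*=L_2^*$, then $L_1\vee d$ and $L_2\vee d$ are, for almost all $d$, distinct rich planes with the same image plane. So $L\mapsto L^*$ is injective. If $a\ne b$ and $\varphi(a)=\varphi(b)$, then $(ad)^*=(bd)^*$ for almost all $d$, which is impossible. So $\varphi$ is injective.

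The $n^2+n+1$ lines through a point have distinct images, so $q\ge n$. Let $\pi$ be rich and $s=|\pi|$. By Lemma~\ref{lem:var}, only $O(n^3/s)=o(s)$ lines of $\pi^*$ meet $\varphi(\pi)$ in exactly one point. So some point of $\varphi(\pi)$ is on none of them. Its preimage lies on $q+1$ lines of $\pi$, and $q\le n$.
\end{proof}

It remains to deal with the planes that are not rich. We use a theorem of Blokhuis and Wilbrink \cite{BW}: \emph{if $A$ and $B$ are disjoint point sets in $\PG(2,q)$ with $|A|\ge q$ and $|B|=q+1$, and every line through a point of $A$ meets $B$, then $B$ is a line.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lines}, three points are collinear exactly when their images are. Moreover the lines through any point $a$ correspond bijectively to the points of $P/\varphi(a)$. Call a plane \emph{straight} if it is mapped into a plane of $P$. By this bijection it is then the full preimage of that plane. So $\varphi$ is an embedding of matroids once all planes are straight. Call a line \emph{perfect} if all planes through it are straight.

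We claim that if $a$ lies on $2n+1$ perfect lines, then every plane $\pi$ through $a$ is straight. In $P/\varphi(a)$ let $B$ correspond to the $n+1$ lines of $\pi$ through $a$, and let $A$ correspond to the perfect lines through $a$ outside $\pi$. Every line through a point of $A$ comes from a plane of $M$ through $a$. That plane meets $\pi$ in a line, so the line meets $B$. Hence $B$ is a line, which proves the claim.

Let $\gamma$ be the mean number of points of $\varphi(S)$ on a line of $P$. The computation of Lemma~\ref{lem:var}, carried out for the lines of $P$, gives $\sum_L(|L\cap S|-\gamma)^2\le(n^2+n)|S|$. So at least half of the points $b\in S$ satisfy $\sum_{L\ni b}(|L\cap S|-\gamma)^2=O(n^3)$. For such a $b$, apply Lemma~\ref{lem:var} in $M/b$ to $f(L)=|L\cap S|-1$. Here $m\sim nk$, while a plane that is not rich has $f$-sum $o(nk)$. So only $O(n^2/k^2)=o(n)$ planes through $b$ are not rich. Therefore almost all lines through $b$ are perfect, and by the claim all of them are.

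An arbitrary point is joined to these points $b$ by $\gtrsim v/(2n)$ lines, which is more than $2n+1$. By the claim, all planes are straight. So the late members of our sequence embed in $\PG(3,n)$, contrary to their choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
(i) Let $N$ be the simplification of a contraction of $M$ to rank $4$. Flats of rank $r-3$ have fewer than $2n^{r-4}$ points, so $N$ has at least $\frac12C'n^{14/5}$ points. Each $N/p$ is modular of rank $3$, so it simplifies to a projective plane or to the direct sum of a line and a point. In the second case $N$ is the union of a plane and a line and has $O(n^2)$ points, which is impossible for large $C'$. Any two of the projective planes have the same order, as one sees by counting the planes through a line. So $N$ is locally projective of order at most $n$, and embeds by Theorem~\ref{thm:main}.

A finite hypermodular matroid embeds in a modular matroid if all its contractions to rank $4$ do. This consequence of \cite[Theorem 2]{Kantor} is derived in the proof of \cite[Corollary 3]{HW}, and it gives (i).

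(ii) A sticky matroid is OTE and hypermodular. So by (i) it lies in a modular matroid. If two flats $A,B$ of $M$ were not a modular pair, that matroid would have a point in $\cl(A)\cap\cl(B)$ outside $\cl(A\cap B)$. This point would define a non-principal modular cut of $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ote}}\label{sec:ote}

The classical obstruction to amalgamation \cite{PT,BK,Bonin} lets two coplanar lines meet in one extension and erects a V\'amos matroid on them in the other. We arrange that each of the two events takes place only after a free point has been contracted. The single-element extensions of the common part then do not see them.

Let $M_0=U_{3,4}\oplus U_{2,2}$. Its circuit is the union of two $2$-point lines $l_1,l_2$, and its coloops are $c_1,c_2$. By a \emph{step} we mean a single-element extension of a rank-$5$ matroid on $E$ whose modular cut is either $\{E\}$ or $\{H_1,H_2,E\}$, where $(H_1,H_2)$ is a non-modular pair of hyperplanes.

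As in the free constructions of \cite[Example 5]{Kantor} and \cite[Theorem 13]{HW}, choose a chain $M_0,M_1,\dots$ of steps in which every pair of hyperplanes eventually becomes modular. We also require that the free extension occurs infinitely often. The union $M$ is a countable hypermodular matroid of rank $5$.

\begin{lemma}\label{lem:ote}
The matroid $M$ is OTE.
\end{lemma}

\begin{proof}
Suppose that $\mathcal C$ is a nonempty non-principal modular cut. Let $\mathcal C_F$ be the set of its members that contain $F$, and choose a maximal flat $F$ for which $\mathcal C_F$ is not principal. Then $F\notin\mathcal C$. Let $A,B$ be distinct minimal members of $\mathcal C_F$. By the maximality of $F$ we have $A\cap B=F$.

Take hyperplanes $Z\supseteq A$ and $Z'\supseteq B$ with $B\not\subseteq Z$ and $A\not\subseteq Z'$. By hypermodularity $D=Z\cap Z'$ is a plane in $\mathcal C_F$, and it differs from $A$ and $B$. By minimality, neither $A$ nor $B$ is a hyperplane. A step adds no point to an existing flat of rank at most $3$, so $A,B,D$ lie in some $M_i$.

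Let $c$ be added freely at a later stage. At that stage $A\cup c$, $B\cup c$ and $D\cup c$ are three distinct proper flats. No step adds a point to three proper flats, so their closures in $M$ intersect in $F\cup c$. Since $\mathcal C_{F\cup c}$ is principal, $F\cup c\in\mathcal C$. Two choices of $c$ give a modular pair in $\mathcal C$ with intersection $F$, a contradiction.
\end{proof}

Let $N$ be an extension of $M_i$ of rank $5+j$ with more than $j$ new elements. Call it \emph{loose} if every hyperplane of $M_i$, together with any $j+1$ new elements, spans $N$.

\begin{lemma}\label{lem:loose}
If $N$ is a loose extension of $M_i$, then some single-element extension of $N$ is a loose extension of $M_{i+1}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cut that adds the point $p$ to $M_i$. Let $\mathcal C'$ consist of the flats of $N$ whose intersection with $E(M_i)$ lies in $\mathcal C$. To see that $\mathcal C'$ is a modular cut, it suffices to show that flats $H_1\cup U_1$ and $H_2\cup U_2$, with $U_1,U_2$ sets of new elements, never form a modular pair. By looseness their ranks are $4+|U_1|$ and $4+|U_2|$. Their union has rank at most $5+|U_1\cup U_2|$, and their intersection has rank at most $2+|U_1\cap U_2|$. So the pair is not modular. The extension of $N$ by $\mathcal C'$ restricts to $M_{i+1}$.

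A hyperplane of $M_{i+1}$ that is not spanned in $M_i$ is spanned by $p$ and a plane $D$ of $M_i$. Let $U$ be a set of $j+1$ new elements. By looseness, $\cl_N(D\cup U)$ is a hyperplane of $N$ that meets $E(M_i)$ in $D$. It is not in $\mathcal C'$, so $D\cup U\cup p$ is spanning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ote}]
By Lemma~\ref{lem:loose}, each loose extension of $M_0$ grows to an extension of $M$ with the same new elements. By Lemma~\ref{lem:ote} it therefore suffices to find two loose extensions of $M_0$ without an amalgam.

Represent $M_0$ in real projective $4$-space, and let $o$ be the point where the spans of $l_1$ and $l_2$ meet. To obtain $N_1$, add generic points $x_1,x_2$ and a generic point $y_i$ of each line $ox_i$. None of them lies on a hyperplane of $M_0$, so $N_1$ is loose with $j=0$.

For $N_2$, start with the circuit $l_1\cup l_2$ and two coloops $w,u_1$, and make three steps. Add $u_3$ freely. Add $u_2$ to the hyperplanes $l_1\cup\{w,u_1\}$ and $l_2\cup\{w,u_1\}$. Add $u_4$ to the hyperplanes $l_1\cup\{w,u_3\}$ and $l_2\cup\{w,u_3\}$. Call the result $V$. Then $V/w$ is the V\'amos matroid: of its lines $l_1$, $l_2$, $l_3=\{u_1,u_2\}$ and $l_4=\{u_3,u_4\}$, only $l_3$ and $l_4$ are skew. Add a point freely to the hyperplane $K=l_1\cup l_2\cup w$ of $V$, and replace it by a series pair $c_1,c_2$. The result $N_2$ has rank $6$ and extends $M_0$, and $M_0$ spans $w$.

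Let $u,u'$ be two of the five new elements $w,u_1,\dots,u_4$. By construction $l_1\cup l_2\cup\{u,u'\}$ spans $V$. Also, for distinct $e,e'\in l_1\cup l_2$, the set $\{e,e',u,u'\}$ spans a hyperplane of $V$ other than $K$. The hyperplanes of $M_0$ are the sets $l_1\cup l_2\cup c_i$ and $\{e,e',c_1,c_2\}$. So $N_2$ is loose with $j=1$.

Suppose that $N$ is an amalgam of $N_1$ and $N_2$. The set $l_1\cup l_2\cup\{x_1,x_2\}$ has rank $5$, so we may assume $x_1\notin\cl_N(K)$. By submodularity, the spans of $M_0$ and $V$ intersect in $\cl_N(K)$. Hence $V$ does not span $x_1$, and $V/w$ is a restriction of $N/\{w,x_1\}$.

In this contraction $y_1$ is spanned by $l_1$ and by $l_2$. It is not a loop, for otherwise $w\in\cl_N(\{x_1,y_1\})\subseteq\cl_N(l_1\cup x_1)$, and exchange would give $x_1\in\cl_N(K)$. For $i=3,4$, the distinct planes $l_1\vee l_i$ and $l_2\vee l_i$ both contain $y_1$ and meet in the span of $l_i$. So $y_1$ lies on the skew lines $l_3$ and $l_4$, a contradiction.
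\end{proof}

\section{Conclusion}

A counterexample to Kantor's Conjecture or to the Sticky Matroid Conjecture has to be sparse. A locally projective one has between $n^2$ and $Cn^{14/5}$ points, and this range is not settled here. We have not computed $C$.

The exponent $14/5$ comes from Section~\ref{sec:bundle} and may well be improvable. However, no argument that tolerates a few exceptional points can go below $5/2$. Let $n=s^2$, and take a non-regular line spread of a solid $\Sigma$ in $\PG(5,s)$. The points outside $\Sigma$ and the spread lines are the points of a matroid of rank $4$. Its planes are the hyperplanes through $\Sigma$ and the solids that meet $\Sigma$ in a spread line. It has more than $n^{5/2}$ points. For all but $n+1$ of them, the contraction is the non-Desarguesian translation plane of order $n$ given by the spread \cite{BB}.

Theorem~\ref{thm:ote} shows that from rank $5$ on, stickiness is a stronger condition than being OTE. It would be interesting to know whether it is strong enough to make every connected sticky matroid of rank at least $5$ modular.

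\end{document}
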